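\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Binc}{B_{\mathrm{inc}}}
\newcommand{\TLR}{T_{LR}}
\newcommand{\leflip}{\le_{\mathrm{flip}}}
\newcommand{\nleflip}{\nleq_{\mathrm{flip}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{Short proofs of the dimension bounds for higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poliakova proved that the inclusion order $\Binc(n,k)$ has Dushnik--Miller
dimension $\Theta_k(n^k)$, while the higher Bruhat order $B(n,k)$ has dimension
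$\Omega_k(n^{2k+1})$ for $k\ge3$. We give short proofs of both theorems, with
all their explicit bounds. For $B(n,k)$, we define a standard example directly
by inequalities and obtain all its comparabilities from one rule for orienting
packets. This replaces the local-to-global construction and the long case
analysis of the original proof.
\end{abstract}

\maketitle

\section*{Introduction}

The dimension of a poset, introduced by Dushnik and Miller \cite{DM}, counts
the monotone coordinates needed to recover its order. The higher Bruhat orders
of Manin and Schechtman \cite{MS} extend the weak order on permutations. Ziegler
\cite{Ziegler} identified their elements with the consistent families of
$(k+1)$-subsets of $[n]$. These families can be ordered by inclusion, giving
$\Binc(n,k)$, or by flips, giving $B(n,k)$. The two orders agree for $k=2$
\cite{FW}, but differ on $B(8,3)$ \cite[Theorem~4.5]{Ziegler}.

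Poliakova \cite[Theorems~14 and~15]{Pol} recently showed that
\[
\dim\Binc(n,k)=\Theta_k(n^k)\quad(k\ge2),
\qquad
\dim B(n,k)=\Omega_k(n^{2k+1})\quad(k\ge3).
\]
We reprove the explicit forms of these results as Theorems~\ref{thm:inc}
and~\ref{thm:flip}. The only result we quote without proof is Ziegler's
description of consistent families, which is also used in \cite{Pol}.

For the inclusion order, the ideas are those of \cite{Pol}, and we only shorten
their execution. The lower bound is her modular version of a construction of
Chau \cite{Chau}, and uses the codes of Graham and Sloane \cite{GS}. The upper
bound uses her coordinates, which generalize those of Reading \cite{Reading},
and the random Tur\'an systems of Gao, Kuang, Pikhurko and Wang \cite{GKPW}.

The main simplification concerns the flip order, which is the harder part. The
proof in \cite{Pol} builds a generalization of Ziegler's example on $2k+2$
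points and transports it to $[n]$ by greedy matchings called trails. It then
compares the resulting families through an auxiliary family and a packet
orientation, which is defined and checked by cases on the trails. We keep her
index pairs, her lower families $x_{AB}$, her obstruction to flipping, and the
use of a packet orientation. What is new is the choice of the upper families
$y_{AB}$ and of the orientation. Our $y_{AB}$ is made from two down-sets and
their mirror images, so trails and the local stage are not needed. The
orientation is the one-line rule~\eqref{eq:W}, and its consistency is checked in
two short cases.

\section{Preliminaries}

Let $k\ge2$ and $n\ge k+1$, and put $r=k+1$. All sets are subsets of
$[n]=\{1,\dots,n\}$. The elements of a set $F$ are written $f_1<f_2<\cdots$,
and likewise for other letters; $\sigma(F)$ is their sum. For sets of equal
size, $F\preceq G$ means that $f_j\le g_j$ for all $j$. Down-sets and up-sets
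refer to this order. A \emph{facet} of a set is obtained by deleting one
element.

\begin{definition}
The \emph{packet} $P(H)$ lists the facets of $H$ in $\preceq$-increasing order,
from $H^-=H\setminus\{\max H\}$ to $H^+=H\setminus\{\min H\}$. A family of
$s$-sets is \emph{consistent} if it meets the packet of each $(s+1)$-set in a
beginning or an ending segment, possibly empty or full.
\end{definition}

Both $\Binc(n,k)$ and $B(n,k)$ consist of the consistent families of $r$-sets.
The first is ordered by inclusion. In the second, $X\leflip Y$ if $Y$ can be
reached from $X$ by adding one set at a time, through consistent families. The
reflection $t\mapsto n+1-t$ reverses packets, so it preserves consistency and
both orders. Complements of consistent families are consistent. The following
facts are immediate from the definition.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{p:down} A down-set meets each packet in a beginning segment, and an
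up-set in an ending segment.
\item\label{p:inter} Each $F\in P(H)$ satisfies $h_j\le f_j\le h_{j+1}$ for all
$j$.
\item\label{p:two} The last two members of $P(H)$ differ only in their minimum.
All other members begin with $h_1,h_2$.
\item\label{p:ends} A consistent family meets $P(H)$ in a beginning segment if
it contains $H^-$ or omits $H^+$, and in an ending segment if it contains $H^+$.
\end{enumerate}

Ziegler's theorem \cite[Theorem~4.1]{Ziegler} says that for every consistent
family $W$ of $(r+1)$-sets, some total order on the $r$-sets lists $P(H)$
backwards for $H\in W$ and forwards for $H\notin W$. We use it in the following
standard way.

\begin{lemma}\label{lem:sweep}
Let $X\subseteq Y$ be families of $r$-sets and $W$ a consistent family of
$(r+1)$-sets. Suppose that $X$ and $Y$ meet $P(H)$ in beginning segments for all
$H\in W$, and in ending segments for all $H\notin W$. Then $X\leflip Y$.
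\end{lemma}

\begin{proof}
Take the total order given by the complement of $W$, and an initial segment $I$
of it. In each packet, $X$, $Y$ and $I$ cut out segments at the same end, so
$X\cup(Y\cap I)$ is consistent. Now let $I$ grow one set at a time.
\end{proof}

The \emph{dimension} of a poset is the least $d$ for which it embeds in a
product of $d$ chains. Both lower bounds come from the classical argument for
standard examples \cite{DM}.

\begin{lemma}\label{lem:standard}
If a poset has elements $x_1,\dots,x_d,y_1,\dots,y_d$ with $x_i\le y_j$ exactly
when $i\ne j$, then its dimension is at least $d$.
\end{lemma}

\begin{proof}
Each $i$ needs a coordinate $\varphi$ with $\varphi(x_i)>\varphi(y_i)$. One
coordinate cannot serve two indices $i\ne j$, for then
$\varphi(x_i)>\varphi(y_i)\ge\varphi(x_j)>\varphi(y_j)\ge\varphi(x_i)$.
\end{proof}

\section{The inclusion order}

\subsection{The lower bound}

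\begin{proposition}\label{prop:lower}
We have $\dim\Binc(n,k)\ge\frac1n\binom nr$.
\end{proposition}

\begin{proof}
Choose $c$ so that the family $S$ of $r$-sets with $\sigma(F)\equiv c\pmod n$
has at least $\frac1n\binom nr$ members. Put $\theta(F)=\pi(\sigma(F)-c)/n$ and
$X=\{F:\sin\theta(F)>0\}$, and note that $S=\{F:\sin\theta(F)=0\}$. Along a
packet, $\theta$ increases strictly, by less than $\pi$ in total, so it meets or
passes at most one zero of the sine. Hence $X\cup S'$ is consistent for every
$S'\subseteq S$. Apply Lemma~\ref{lem:standard} to the families $X\cup\{F\}$ and
$X\cup(S\setminus\{F\})$, where $F\in S$.
\end{proof}

\subsection{Coordinates and Tur\'an systems}

\begin{definition}
An \emph{$LR$-colored Tur\'an system} is a pair $(\cL,\cR)$ of families of
$k$-sets such that every $r$-set $A$ has a facet in $\cL$ containing $\max A$,
or a facet in $\cR$ containing $\min A$. The least possible value of
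$|\cL|+|\cR|$ is denoted by $\TLR(n,k+1,k)$.
\end{definition}

This is the notion of \cite{Pol}, with $\cL$ and $\cR$ the two color classes.

\begin{proposition}\label{prop:coordinates}
We have $\dim\Binc(n,k)\le\TLR(n,k+1,k)$.
\end{proposition}

\begin{proof}
Given a system $(\cL,\cR)$, take the monotone coordinates
\[
\lambda_Q(X)=\sum_{\substack{t<\max Q\\ Q\cup\{t\}\in X}}2^{t}\quad(Q\in\cL),
\qquad
\rho_Q(X)=\sum_{\substack{t>\min Q\\ Q\cup\{t\}\in X}}2^{-t}\quad(Q\in\cR).
\]
Let $X\nsubseteq Y$ be consistent. We need a coordinate that is larger on $X$
than on $Y$. Choose $A\in X\setminus Y$ of least span $\max A-\min A$.

If $t\notin A$ and $\min A<t<\max A$, then the packet of $H=A\cup\{t\}$ has no
member in $Y\setminus X$. Indeed, otherwise $X$ and $Y$ cut out incomparable
segments of it, which must lie at opposite ends. Then $X\setminus Y$ contains
$H^-$ or $H^+$, and both have smaller span than $A$.

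By symmetry, assume that $Q=A\setminus\{a\}$ lies in $\cR$ and contains
$\min A$. In $\rho_Q(X)-\rho_Q(Y)$, the term $t=a$ contributes $2^{-a}$. The
terms $t<a$ are nonnegative by the previous paragraph, and the terms $t>a$ sum
to more than $-2^{-a}$. So the difference is positive.
\end{proof}

The next proof is that of \cite[Section~3]{GKPW}, with the colors recorded as in
\cite{Pol}. We allow two halves of unequal size, which removes the exceptional
case $k=2$ and gives a slightly smaller constant for even $k$.

\begin{proposition}\label{prop:turan}
With $p=\lfloor r/2\rfloor$ and $q=\lceil r/2\rceil$, we have
$\TLR(n,k+1,k)\le\bigl(\frac1{p+1}+\frac1{q+1}\bigr)\binom nk$.
\end{proposition}

\begin{proof}
Order all subsets of $[n]$ uniformly at random. Put a $k$-set in $\cL$ if the
set of its first $p-1$ elements precedes every facet of the set of its last $q$
elements. Put it in $\cR$ if the set of its last $q-1$ elements precedes every
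facet of the set of its first $p$ elements. Since $q\ge2$, the sets being
compared are distinct, so these events have probabilities $1/(q+1)$ and
$1/(p+1)$. Thus the stated bound is the expectation of $|\cL|+|\cR|$.

Every outcome is an $LR$-colored Tur\'an system. To see this, split an $r$-set
$A$ into its first $p$ elements $A'$ and its last $q$ elements $A''$, and take
the earliest of all facets of $A'$ and $A''$. If it is $A'\setminus\{a\}$, then
$A\setminus\{a\}$ lies in $\cL$ and contains $\max A$. If it is
$A''\setminus\{a\}$, then $A\setminus\{a\}$ lies in $\cR$ and contains $\min A$.
\end{proof}

\begin{theorem}\label{thm:inc}
Let $k\ge2$ and $n\ge k+1$, and set $c_k=2/(1+\lfloor(k+1)/2\rfloor)$. Then
$c_k\le4/(k+2)$ and
\[
\left\lceil\frac1n\binom n{k+1}\right\rceil
\le\dim\Binc(n,k)\le\TLR(n,k+1,k)\le c_k\binom nk .
\]
The coefficients of $n^k$ in the outer bounds, $1/(k+1)!$ and $c_k/k!$, differ
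by the factor $(k+1)c_k<4$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:lower}, \ref{prop:coordinates}
and~\ref{prop:turan}, using $q\ge p\ge k/2$ and $c_k=2/(p+1)$.
\end{proof}

\section{The flip order}

From now on $k\ge3$, that is, $r\ge4$.

\begin{theorem}\label{thm:flip}
For all $k\ge3$ and $n\ge2k+2$,
\[
\dim B(n,k)\ge
\left\lceil
\frac{\binom{\lfloor n/2\rfloor}{k+1}\binom{\lceil n/2\rceil}{k+1}}
{(k+1)(n-2k-2)+1}
\right\rceil .
\]
In particular, when $k$ is fixed,
\[
\dim B(n,k)\ge\frac{n^{2k+1}}{2^{2k+2}(k+1)((k+1)!)^2}-O_k(n^{2k}).
\]
\end{theorem}

Split $[n]$ into an initial interval $L$ and a final interval $R$. An
\emph{index pair} $(A,B)$ consists of $r$-sets $A\subseteq L$ and
$B\subseteq R$. To each index pair we attach two consistent families, to which
Lemma~\ref{lem:standard} will be applied.

\subsection{The gaps}

\begin{definition}\label{def:gap}
For an index pair $(A,B)$, define two down-sets of $r$-sets,
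\begin{align*}
U&=\{F: f_j\le b_{j-2}\text{ for }3\le j\le r,
       \text{ and }(f_2<a_3\text{ or }f_{r-1}\in L)\},\\
Z&=\{F: f_1<a_1\text{ or }f_2<a_2\text{ or }f_r\in L\},
\end{align*}
and their mirror images, the up-sets
\begin{align*}
U^*&=\{F: f_j\ge a_{j+2}\text{ for }1\le j\le r-2,
       \text{ and }(f_{r-1}>b_{r-2}\text{ or }f_2\in R)\},\\
Z^*&=\{F: f_r>b_r\text{ or }f_{r-1}>b_{r-1}\text{ or }f_1\in R\}.
\end{align*}
Put
\[
x_{AB}=\{F:F\preceq A\text{ or }F\succeq B\},\qquad
y_{AB}=\tbinom{[n]}r\setminus\bigl((U\setminus Z)\cup(U^*\setminus Z^*)\bigr).
\]
\end{definition}

The construction is symmetric under reflection, which exchanges the roles of
$L,A,U,Z$ and $R,B,U^*,Z^*$. On $A\cup B$ it restricts to the local gap of
\cite[Section~3.1]{Pol}, and for $k=3$ to Ziegler's example.

A member of $U^*$ has $f_1\ge a_3$ and $f_r\in R$, so it is not in $Z$.
Together with the mirror statement, this gives
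\begin{equation}\label{eq:Z}
Z\cup Z^*\subseteq y_{AB}.
\end{equation}
In particular, $y_{AB}$ contains every $r$-set inside $L$ or inside $R$. Hence
$x_{CD}\subseteq y_{AB}$ for every index pair $(C,D)$.

\begin{lemma}\label{lem:consistent}
No packet meets both $U$ and $U^*$. The families $x_{AB}$, $y_{AB}$ and
$M=U\cup(U^*\setminus Z^*)$ are consistent.
\end{lemma}

\begin{proof}
Suppose that $F\in U$ and $G\in U^*$, possibly equal, lie in one packet. By
\ref{p:inter}, $g_j\le f_{j+1}$ for all $j<r$. From $f_2\ge g_1\ge a_3$ we get
$f_{r-1}\in L$, and from $g_{r-1}\le f_r\le b_{r-2}$ we get $g_2\in R$. This
contradicts $g_2\le f_3\le f_{r-1}$.

Next we show that $U\setminus Z$ is consistent. If $Z$ misses $P(H)$, this
follows from \ref{p:down}. Otherwise $H^-\in Z$, and we claim that $U$ contains
all or none of the ending segment $P(H)\setminus Z$.
\begin{itemize}[leftmargin=2em]
\item If $h_1<a_1$ or $h_2<a_2$, then by \ref{p:two} only the last two members
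can lie outside $Z$. They differ only in $f_1$, which does not occur in the
definition of $U$.
\item If $h_r\in L$, then each member other than $H^-$ has $f_{r-1}\in L$ and
$f_r=h_{r+1}$. So it lies in $U$ exactly when $h_{r+1}\le b_{r-2}$.
\end{itemize}
Thus $U\setminus Z$ is consistent, and by reflection so is $U^*\setminus Z^*$.
A union of two consistent families is consistent if no packet meets both. This
applies to $M$ and to the complement of $y_{AB}$. It also applies to the
down-set and the up-set forming $x_{AB}$, since no packet has one member inside
$L$ and another inside $R$.
\end{proof}

The obstruction below is the cycle of \cite[Lemma~18]{Pol}. By symmetry, we need
to follow only half of it.

\begin{lemma}\label{lem:gap}
We have $x_{AB}\nleflip y_{AB}$.
\end{lemma}

\begin{proof}
Let $X$ be consistent with $x_{AB}\subseteq X\subseteq y_{AB}$. For
$1\le j\le r-1$, put
\[
H_j=\{a_1\}\cup\{a_{j+1},\dots,a_r\}\cup\{b_{r-j+1},\dots,b_r\},
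\qquad S_j=H_j\setminus\{a_{j+1}\},
\]
and let $S_0=H_1\setminus\{a_r\}$. For $j\ge2$ we have
$S_{j-1}=H_j\setminus\{b_{r-j+1}\}$. So for every $j\ge1$, the set $S_{j-1}$
precedes $S_j$ in $P(H_j)$.

Now $H_1^-=A$ belongs to $X$. For $j\ge2$, the set $H_j^+\subseteq A\cup B$
avoids $a_1,a_2$, starts in $L$ and ends with $b_{r-1},b_r$. It therefore lies
in $U^*\setminus Z^*$, and not in $X$. By \ref{p:ends}, $X$ meets each $P(H_j)$
in a beginning segment. Hence
\[
S_{r-1}=\{a_1,b_2,\dots,b_r\}\in X
\quad\Longrightarrow\quad
S_0=\{a_1,\dots,a_{r-1},b_r\}\in X.
\]
Reflection exchanges these two sets and gives the converse implication. So a
flip path from $x_{AB}$ to $y_{AB}$ cannot add one of them without the other.
But it must add $S_0$: this set meets both $L$ and $R$, so it is not in
$x_{AB}$, and it contains both $a_1$ and $b_r$, so it is not in $U\cup U^*$.
\end{proof}

\subsection{Cross comparisons}

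\begin{lemma}\label{lem:cross}
If index pairs $(A,B)$ and $(C,D)$ satisfy $A\npreceq C$ or $D\npreceq B$, then
$x_{CD}\leflip y_{AB}$.
\end{lemma}

\begin{proof}
By reflection, we may assume that $c_i<a_i$ for some $i$. Let $U,Z,U^*,Z^*,M$
be the families attached to $(A,B)$, and put
\[
E=\begin{cases}
\{F:f_1\le c_1,\ f_2\le c_2\}&\text{if }i\le2,\\
\{F:F\preceq C\}&\text{if }i\ge3.
\end{cases}
\]
In both cases $E$ is a down-set with $C\in E\subseteq Z$. We apply
Lemma~\ref{lem:sweep} to $x_{CD}\subseteq y_{AB}$ and
\begin{equation}\label{eq:W}
W=\{H: H^-\in E\text{ or }H^+\in M\}.
\end{equation}

\smallskip
\noindent\textbf{Step 1: the segments lie at the required ends.}
Let $H\notin W$. Since $H^-\notin E$, no member of $P(H)$ is $\preceq C$, so
$x_{CD}$ meets $P(H)$ in an ending segment. Since $H^+\notin M$, we have
$H^+\in y_{AB}$, so $y_{AB}$ does too.

Let $H\in W$. Members of $E$ have $f_2\in L$ and members of $M$ have
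$f_1\in L$, so $h_2\in L$. Thus no member of $P(H)$ is $\succeq D$, and $x_{CD}$
meets $P(H)$ in a beginning segment. The same holds for $y_{AB}$ if $H^-\in E$
or $H^+\in U^*\setminus Z^*$, by \eqref{eq:Z} and \ref{p:ends}. In the remaining
case $H^+\in U$. Then the whole packet lies in $U$, where $y_{AB}$ agrees with
the down-set $Z$, and we again get a beginning segment.

\smallskip
\noindent\textbf{Step 2: $W$ is consistent.}
Write $W=W_1\cup W_2$, where $W_1=\{H:H^-\in E\}$ is a down-set and
$W_2=\{H:H^+\in M\}$. Let $G$ be an $(r+2)$-set. As $H$ runs through $P(G)$, the
set $H^+$ runs through $P(G^+)$ in order, taking the last value twice. Since $M$
is consistent, $W_2$ meets $P(G)$ in a beginning or an ending segment. So we may
assume that $W_1$ meets $P(G)$, and then $\{g_1,\dots,g_r\}\in E$.

If $i\le2$, then by \ref{p:two} all members of $P(G)$ before the last two lie in
$W_1$, while $W_2$ contains both or neither of the last two. So $W\cap P(G)$ is
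the whole packet or the beginning segment $W_1\cap P(G)$.

If $i\ge3$, then by \ref{p:inter} every $F\in P(G^+)$ has
$f_{i-2}\le g_i\le c_i<a_i$, so $F\notin U^*$. Thus $M$ agrees on $P(G^+)$ with
the down-set $U$. Hence $W_1$ and $W_2$ both meet $P(G)$ in beginning segments,
and so does $W$.
\end{proof}

\subsection{The standard example}

The final count is the same as in \cite{Pol}.

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Take $|L|=\lfloor n/2\rfloor$ and $|R|=\lceil n/2\rceil$. There are
$\binom{|L|}r\binom{|R|}r$ index pairs $(A,B)$, and on them the integer
$\sigma(B)-\sigma(A)$ takes at most
\[
r(|L|-r)+r(|R|-r)+1=r(n-2r)+1
\]
values. Keep the pairs with the most frequent value. Two distinct such pairs
$(A,B)$ and $(C,D)$ cannot satisfy both $A\preceq C$ and $D\preceq B$, since
this would give $\sigma(B)-\sigma(A)>\sigma(D)-\sigma(C)$. By
Lemmas~\ref{lem:gap} and~\ref{lem:cross}, the kept pairs therefore satisfy
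$x_{CD}\leflip y_{AB}$ exactly when $(C,D)\ne(A,B)$. Lemma~\ref{lem:standard}
gives the first bound. Its numerator is $(n/2)^{2r}/(r!)^2+O_k(n^{2r-1})$ and
its denominator is $rn+O_k(1)$, which gives the second.
\end{proof}

Our argument does not address the question, raised in \cite{Pol}, of whether
$\dim B(n,k)$ is at most polynomial in $n$ for fixed $k\ge3$.

\begin{thebibliography}{9}

\bibitem{Chau}
H.~Chau, \emph{On enumerating higher Bruhat orders through deletion and
contraction}, arXiv:2412.10532.

\bibitem{DM}
B.~Dushnik and E.~W.~Miller, \emph{Partially ordered sets}, Amer. J. Math.
\textbf{63} (1941), 600--610.

\bibitem{FW}
S.~Felsner and H.~Weil, \emph{A theorem on higher Bruhat orders}, Discrete
Comput. Geom. \textbf{23} (2000), 121--127.

\bibitem{GKPW}
J.~Gao, P.~Kuang, O.~Pikhurko and Y.~Wang, \emph{An improved bound on the
minimum size of Tur\'an $(r+1,r)$-systems}, arXiv:2608.23967.

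\bibitem{GS}
R.~L.~Graham and N.~J.~A.~Sloane, \emph{Lower bounds for constant weight codes},
IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{MS}
Yu.~I.~Manin and V.~V.~Schechtman, \emph{Arrangements of hyperplanes, higher
braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. \textbf{17}
(1989), 289--308.

\bibitem{Pol}
D.~Poliakova, \emph{Dimension bounds for higher Bruhat orders},
arXiv:2611.17465.

\bibitem{Reading}
N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane
arrangement}, J. Combin. Theory Ser.~A \textbf{104} (2003), 265--285.

\bibitem{Ziegler}
G.~M.~Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements},
Topology \textbf{32} (1993), 259--279.

\end{thebibliography}

\end{document}
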